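\documentclass{amsart}
\usepackage{enumerate,amssymb}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{ex}{Example}
\newtheorem{mdef}{Definition}

\newcommand{\At}{\mathsf{At}}
\newcommand{\LRN}{\mathsf{LRN}}
\newcommand{\thr}{\mathsf{th}}
\newcommand{\Occ}{\mathsf{O}}
\newcommand{\logic}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\BM}{\logic{BM}}
\newcommand{\CL}{\logic{CL}}
\newcommand{\CLV}{\logic{CLV}}
\newcommand{\VV}{\logic{V}}
\newcommand{\HH}{\logic{H}}

\title{Threads, Patterns, and the Limits of Variable Sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Standefer, Logan and Ferguson proved that the two sides of a conditional theorem of $\BM$ contain a common atom under the same path of negations and conditionals. We show that they contain an entire common implication--negation formula, obtained from each side by keeping one half of every conjunction and disjunction. The same holds for $\logic{B}$ up to double negation, and no stronger criterion is possible unless it distinguishes $\land$ from $\lor$. The argument extends to the contraction-free logics $\logic{DW}$, $\logic{TW}$ and $\logic{RW}$. We then answer three questions of those authors. Their logic $\CLV$ is $\BM$ plus one axiom scheme, and its faithful companion is $\logic{B}$ plus the same scheme. Classical logic has exactly $2^{\aleph_0}$ maximal lericone-relevant sublogics. Its largest fragment closed under signed depth substitutions has variable sharing, but loses it when closed under modus ponens.
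\end{abstract}

\maketitle

\section{Introduction}

A conditional passes the variable sharing test when some atom occurs on both sides of its arrow. By the argument of \citet{belnap}, every conditional provable in $\logic{R}$ passes. Weaker logics meet more demanding tests. \citet{brady} required the shared atom to occur at the same depth on both sides, \citet{logan21} required the same depth and sign, and \citet{fl25} took account of the order in which negations and conditionals are nested.

\citet{slf}, henceforth SLF, went further. Their \emph{lericone} sequences also record on which side of each conditional an atom lies. They proved that in a conditional theorem of $\BM$ some atom has the same sequence in antecedent and consequent, and that the same holds in $\logic{B}$ up to double negation. Following \citet{logan22}, they derived this from closure under a class of non-uniform substitutions. They also proved it for $\CLV$ and $\CLV^\sim$, the largest fragments of classical logic $\CL$ closed under the respective classes. The method has since been applied to bunched natural deduction by \citet{lw} and to modal logics by \citet{fl26}.

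What is shared in all these results is one atom in one place. We show that much more is shared. A \emph{thread} of a formula is what remains when each conjunction and disjunction is replaced by one of its two halves. Our main result is that $\BM$ satisfies the following principle, and that $\logic{B}$ does so up to double negation.

\medskip
\noindent\emph{Thread Sharing:} If $A\to B$ is a theorem, then $A$ and $B$ have a thread in common.
\medskip

\noindent Like all the criteria above, this one makes no distinction between $\land$ and $\lor$, and we prove that it is the strongest such criterion that $\BM$ satisfies. It fails for $\CLV$. There we obtain an intermediate principle, which is the strongest that can be stated in terms of the atoms of $A$ and $B$ and their sequences.

\medskip
\noindent\emph{Pattern Sharing:} If $A\to B$ is a theorem, then there is an implication--negation formula \emph{every} atom occurrence of which is matched, with the same sequence, in both $A$ and $B$.
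\medskip

SLF end by asking for axiomatizations of $\CLV$ and $\CLV^\sim$, whether $\CL$ has a single strongest lericone-relevant sublogic, and whether tracking signed depth is enough to cut $\CL$ down to a fragment with variable sharing. We answer all three questions. The continuum of maximal logics that we find may be compared with the theorem of \citet{swirydowicz} that just two extensions of $\logic{R}$ are maximal with variable sharing.

Section~\ref{sec:setup} fixes notation. Section~\ref{sec:threads} proves thread sharing and its optimality. Section~\ref{sec:clv} axiomatizes $\CLV$ and $\CLV^\sim$, proves pattern sharing, and counts the maximal logics. Section~\ref{sec:signed} deals with signed depth, and Section~\ref{sec:conclusion} lists what remains open.

\section{Setup}\label{sec:setup}

Formulas are built from a countably infinite set $\At$ of atoms by $\land,\lor,\to,\neg$. The logic $\BM$ has the following axioms and rules.
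\begin{enumerate}[({A}1)]
\item $A\to A$
\item $A\land B\to A$, \ $A\land B\to B$
\item $A\to A\lor B$, \ $B\to A\lor B$
\item $A\land(B\lor C)\to(A\land B)\lor(A\land C)$
\item $((A\to B)\land(A\to C))\to(A\to B\land C)$
\item $((A\to C)\land(B\to C))\to(A\lor B\to C)$
\item $\neg(A\land B)\to\neg A\lor\neg B$
\item $\neg A\land\neg B\to\neg(A\lor B)$
\end{enumerate}
\begin{enumerate}[({R}1)]
\item $A,\ B\Rightarrow A\land B$
\item $A,\ A\to B\Rightarrow B$
\item $A\to B\Rightarrow\neg B\to\neg A$
\item $A\to B,\ C\to D\Rightarrow(B\to C)\to(A\to D)$
\end{enumerate}
A \emph{regular logic} is a set of formulas that includes $\BM$ and is closed under uniform substitution and R1--R4. We write $\logic{L}+\Sigma$ for the least regular logic including $\logic{L}$ and the schemes in $\Sigma$. We will use these further schemes.
\begin{enumerate}[({A}1)]
\setcounter{enumi}{8}
\item $\neg\neg A\to A$
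\item $A\to\neg\neg A$
\item $(A\to B)\to(\neg B\to\neg A)$
\item $(A\to B)\to((C\to A)\to(C\to B))$
\item $(A\to B)\to((B\to C)\to(A\to C))$
\item $A\to((A\to B)\to B)$
\end{enumerate}
Adding A9 and A10 to $\BM$ gives $\logic{B}$.\footnote{In place of A10, SLF use the rule $A\to\neg B\Rightarrow B\to\neg A$. The rule yields A10 from $\neg A\to\neg A$, and A10 yields the rule by R3 and transitivity.} Adding in turn A11, then A12 and A13, then A14 gives $\logic{DW}$, $\logic{TW}$ and $\logic{RW}$.

For regular $\logic{L}$, write $A\le_{\logic{L}}B$ for $A\to B\in\logic{L}$. This is a preorder, transitivity coming from A1, R4 and R2. Up to the associated equivalence, $\land$ and $\lor$ are the operations of a distributive lattice, $\neg$ reverses order and obeys the De Morgan laws, and $\to$ reverses order on the left and preserves it on the right.

\begin{mdef}
Let $\LRN$ be the set of finite words in $l,r,n$, with empty word $\varepsilon$. Each subformula occurrence in $A$ has a \emph{position} in $\LRN$. The formula $A$ itself is at $\varepsilon$. If $B\land C$ or $B\lor C$ is at $x$, so are $B$ and $C$. If $\neg B$ is at $x$, then $B$ is at $nx$. If $B\to C$ is at $x$, then $B$ is at $lx$ and $C$ is at $rx$. Put
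\[
\Occ(A)=\{(x,p): \text{the atom $p$ occurs at $x$ in $A$}\}.
\]
We obtain $\Occ^\sim(A)$ from $\Occ(A)$ by cancelling factors $nn$ until none remain. A position is \emph{positive} if its total number of $l$'s and $n$'s is even, and \emph{negative} otherwise.
\end{mdef}

The lericone sequence of an occurrence is its position with a final $l$ or $r$, if there is one, rewritten as $c$. So an occurrence at $x$ in $A$ or in $B$ has the sequence $xc$ in $A\to B$. Accordingly, a set of formulas has \emph{lericone sharing} if $\Occ(A)\cap\Occ(B)\neq\emptyset$ for each of its members $A\to B$. \emph{Faithful} lericone sharing uses $\Occ^\sim$ instead. As in \citet{standefer}, a \emph{relevant logic} is a set of formulas with variable sharing that is closed under uniform substitution, R1 and R2. SLF call it \emph{lericone-relevant} if it has lericone sharing.

\section{Threads}\label{sec:threads}

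\begin{mdef}
A formula is \emph{pure} if it contains neither $\land$ nor $\lor$. The letters $s,t,u$ range over pure formulas. The set $\thr(A)$ of \emph{threads} of $A$ is given by
\begin{align*}
\thr(p)&=\{p\}, & \thr(A\land B)&=\thr(A\lor B)=\thr(A)\cup\thr(B),\\
\thr(\neg A)&=\{\neg s:s\in\thr(A)\}, & \thr(A\to B)&=\{s\to t:s\in\thr(A),\ t\in\thr(B)\}.
\end{align*}
\end{mdef}

If $s\in\thr(A)$, then $\emptyset\ne\Occ(s)\subseteq\Occ(A)$. So formulas with a common thread have a common atom at a common position. The converse fails.

\begin{ex}\label{ex:cross}
Let $A=(p\to q)\land(p'\to q')$ and $B=(p\to q')\lor(p'\to q)$. These have no common thread, although $\Occ(A)=\Occ(B)$. No test that looks only at atoms and their positions can tell $A\to B$ from the theorem $A\to A$.
\end{ex}

Threads are known in linear logic as additive resolutions \citep{hvg}, where they can be followed through cut-free proofs. Our logics have the distribution axiom A4, and we argue semantically instead. The model below is made of theories, as in \citet{fine}. Taking theories of the implication--negation fragment alone is a device from conservative extension proofs; see \citet{mr}. The additional ingredient here is Lemma~\ref{lem:sandwich}, which controls the formulas outside that fragment.

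\begin{mdef}
A \emph{base} is a set $T$ of pure formulas that contains every $s\to s$ and is closed under R2, R3 and R4. A \emph{point} over $T$ is a set $X$ of pure formulas, possibly empty, such that $s\in X$ and $s\to t\in T$ imply $t\in X$. For points $X,Y$ put
\[
XY=\{t: s\to t\in X\text{ for some }s\in Y\},\qquad X^*=\{s:\neg s\notin X\}.
\]
Forcing is defined for all formulas as follows.
\begin{itemize}
\item $X\Vdash p$ iff $p\in X$.
\item $X\Vdash A\land B$ iff $X\Vdash A$ and $X\Vdash B$.
\item $X\Vdash A\lor B$ iff $X\Vdash A$ or $X\Vdash B$.
\item $X\Vdash\neg A$ iff $X^*\nVdash A$.
\item $X\Vdash A\to B$ iff $XY\Vdash B$ for every point $Y$ with $Y\Vdash A$.
\end{itemize}
\end{mdef}

\begin{lemma}\label{lem:points}
If $X,Y$ are points, so are $T$, $XY$ and $X^*$, and $TY=Y$. If $X\subseteq Y$ and $X\Vdash A$, then $Y\Vdash A$.
\end{lemma}
\begin{proof}
$T$ is a point by R2. If $t\to u\in T$, then $(s\to t)\to(s\to u)\in T$ by R4 and $\neg u\to\neg t\in T$ by R3. The first fact makes $XY$ a point and the second makes $X^*$ one. We have $TY\subseteq Y$ because $Y$ is a point, and $Y\subseteq TY$ because each $s\to s$ is in $T$. The last claim follows by induction on $A$, since the product preserves inclusions and $*$ reverses them.
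\end{proof}

\begin{lemma}\label{lem:sandwich}
For every point $X$ and formula $A$:
\begin{enumerate}[(i)]
\item if $\thr(A)\subseteq X$, then $X\Vdash A$;
\item if $X\Vdash A$, then $\thr(A)\cap X\neq\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove both claims together by induction on $A$. Atoms, conjunctions and disjunctions are immediate.

If $\thr(\neg B)\subseteq X$, then $\thr(B)$ is disjoint from $X^*$. So $X^*\nVdash B$ by (ii), and $X\Vdash\neg B$. If $X\Vdash\neg B$, then by (i) some $s\in\thr(B)$ lies outside $X^*$, so $\neg s\in X$.

Suppose $\thr(B\to C)\subseteq X$ and $Y\Vdash B$. By (ii) there is $s\in\thr(B)\cap Y$. For every $t\in\thr(C)$ we have $s\to t\in X$. Hence $\thr(C)\subseteq XY$, and $XY\Vdash C$ by (i). Thus $X\Vdash B\to C$.

Finally, suppose $X\Vdash B\to C$. Let
\[
Y=\{u:s\to u\in T\text{ for some }s\in\thr(B)\}.
\]
This is a point, since R4 and R2 give transitivity in $T$, and it includes $\thr(B)$. By (i), $Y\Vdash B$, so $XY\Vdash C$. By (ii) there is $t\in\thr(C)\cap XY$. Choose $u\in Y$ with $u\to t\in X$, and $s\in\thr(B)$ with $s\to u\in T$. By R4, $(u\to t)\to(s\to t)\in T$. So the thread $s\to t$ of $B\to C$ is in $X$.
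\end{proof}

\begin{lemma}\label{lem:base}
Let $\Sigma$ be any subset of A9--A14, and let $T$ be a base containing all pure instances of the schemes in $\Sigma$. Then every theorem of $\BM+\Sigma$ has a thread in $T$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sandwich}(ii) it is enough to show that $T$ forces every theorem. Since $TY=Y$, we have $T\Vdash A\to B$ iff every point forcing $A$ forces $B$. Given this, the forcing clauses show directly that $T$ forces A1--A8 and that R1, R3 and R4 preserve being forced at $T$. So does R2, because $T$ is itself a point.

Each scheme in $\Sigma$ yields an inclusion between points, to which we apply the last claim of Lemma~\ref{lem:points}.

\emph{A9 and A10.} We have $X^{**}=\{s:\neg\neg s\in X\}$, so these give $X^{**}\subseteq X$ and $X\subseteq X^{**}$ respectively. This suffices, as $X\Vdash\neg\neg A$ iff $X^{**}\Vdash A$.

\emph{A11.} If $s\to t\in X$ and $\neg s\notin XY$, then $\neg t\to\neg s\in X$, so $\neg t\notin Y$. Thus $X((XY)^*)\subseteq Y^*$. Let $X\Vdash A\to B$ and $Y\Vdash\neg B$. If $(XY)^*$ forced $A$, then $Y^*$ would force $B$. Hence $XY\Vdash\neg A$.

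\emph{A12.} If $s\to t\in X$, $u\to s\in Y$ and $u\in Z$, then $(u\to s)\to(u\to t)\in X$, so $t\in(XY)Z$. Thus $X(YZ)\subseteq(XY)Z$. So $X\Vdash A\to B$, $Y\Vdash C\to A$ and $Z\Vdash C$ imply $(XY)Z\Vdash B$.

\emph{A13.} If $u\to s\in X$, $s\to t\in Y$ and $u\in Z$, then $(s\to t)\to(u\to t)\in X$, so $t\in(XY)Z$. Thus $Y(XZ)\subseteq(XY)Z$. So $X\Vdash A\to B$, $Y\Vdash B\to C$ and $Z\Vdash A$ imply $(XY)Z\Vdash C$.

\emph{A14.} If $s\in X$ and $s\to t\in Y$, then $(s\to t)\to t\in X$, so $t\in XY$. Thus $YX\subseteq XY$. So $X\Vdash A$ and $Y\Vdash A\to B$ imply $XY\Vdash B$.
\end{proof}

Write $s\simeq t$ if $s$ and $t$ become identical when all double negations are deleted. This is a congruence on pure formulas, and $(s\to t)\simeq(s'\to t')$ iff $s\simeq s'$ and $t\simeq t'$.

\begin{theorem}\label{thm:threads}\mbox{}
\begin{enumerate}[(i)]
\item If $A\to B\in\BM$, then $A$ and $B$ have a common thread.
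\item If $A\to B\in\logic{B}$, then $s\simeq t$ for some $s\in\thr(A)$ and $t\in\thr(B)$.
\item Let $\logic{L}$ be $\BM$ plus any of A9--A14, for instance $\logic{DW}$, $\logic{TW}$ or $\logic{RW}$. Then every theorem of $\logic{L}$ has a thread that is a theorem of $\logic{L}$.
\end{enumerate}
\end{theorem}
\begin{proof}
We apply Lemma~\ref{lem:base} to three bases. For (i), let $T$ consist of the formulas $s\to s$. Then $s\to t\in T$ iff $s=t$, so $T$ is closed under R2--R4. For (ii), let $T=\{u:u\simeq(s\to s)\text{ for some }s\}$. This set is closed under $\simeq$, and $s\to t\in T$ iff $s\simeq t$. So it is a base containing the pure instances of A9 and A10. In both cases a thread of $A\to B$ in $T$ gives the conclusion. For (iii), let $T$ be the set of pure theorems of $\logic{L}$.
\end{proof}

Since $s\simeq t$ implies $\Occ^\sim(s)=\Occ^\sim(t)$, parts (i) and (ii) contain the sharing theorems of SLF for $\BM$ and $\logic{B}$. By Example~\ref{ex:cross} they are strictly stronger.

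\subsection{Thread Sharing is Optimal}

A \emph{variant} of a formula is obtained by changing any number of occurrences of $\land$ to $\lor$ and of $\lor$ to $\land$.

\begin{theorem}\label{thm:optimal}
For $\logic{L}$ as in Theorem~\ref{thm:threads}(iii), a formula has a variant in $\logic{L}$ iff it has a thread in $\logic{L}$. Moreover, $A\to B$ has a variant in $\BM$ iff $A$ and $B$ have a common thread, and it has a variant in $\logic{B}$ iff they have threads related by $\simeq$.
\end{theorem}
\begin{proof}
Variants have the same threads, so Theorem~\ref{thm:threads} gives each implication from left to right. For the converses, define variants $C^-$ and $C^+$ of each formula $C$ by $p^\pm=p$ and, for $\circ\in\{\land,\lor\}$,
\begin{align*}
(C\circ D)^-&=C^-\land D^-, & (\neg C)^\pm&=\neg C^\mp,\\
(C\circ D)^+&=C^+\lor D^+, & (C\to D)^\pm&=C^\mp\to D^\pm.
\end{align*}
Induction on $C$, using A2, A3, R3 and R4, gives $C^-\le_{\BM}s\le_{\BM}C^+$ for all $s\in\thr(C)$. So if a thread of $C$ is in $\logic{L}$, then $C^+\in\logic{L}$. It remains to note that $s\to s\in\BM$, and that $s\to t\in\logic{B}$ whenever $s\simeq t$, by replacement of equivalents.
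\end{proof}

Consider any condition that holds of all theorems of $\BM$ and is unaffected by passing to variants. By Theorem~\ref{thm:optimal}, it holds of every conditional whose two sides have a common thread. So no such condition improves on thread sharing, and likewise for the other logics.

Nor does Theorem~\ref{thm:threads}(iii) extend to the usual stronger systems. Neither $p\lor\neg p$ nor $((p\to q)\land(q\to q'))\to(p\to q')$ has a tautologous thread. Hence it fails for every sublogic of $\CL$ containing either formula, including $\logic{DJ}$, $\logic{DR}$, $\logic{T}$, $\logic{E}$ and $\logic{R}$.

\subsection{Philosophical Remarks}

SLF read lericone sharing as overlap of topic, on the view that $\neg$ and $\to$ transform topics while $\land$ and $\lor$ merely combine them. Positions record what a conditional does to its antecedent and what it does to its consequent, but not which antecedent goes with which consequent. Example~\ref{ex:cross} shows that $\BM$ and $\logic{B}$ are sensitive to this pairing. On that reading, the set of threads is a better candidate for the topic of a formula in these logics than the set of positioned atoms.

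\section{Classical Lericone Invariant Logic and Its Extensions}\label{sec:clv}

We treat two cases together. In the \emph{plain case}, $M$ is $\LRN$. In the \emph{faithful case}, $M$ is the set of words with no factor $nn$, multiplied by concatenating and cancelling; positions are then taken in $M$, and $\Occ$ means $\Occ^\sim$. Cancelling does not affect polarity.

An \emph{assignment} is a function $f:M\times\At\to\{0,1\}$. It extends to all formulas by taking minima for $\land$, maxima for $\lor$, and
\[
f(x,\neg A)=1-f(nx,A),\qquad f(x,A\to B)=\max(1-f(lx,A),\,f(rx,B)).
\]
We say that $f$ makes $A$ \emph{true} if $f(\varepsilon,A)=1$, and \emph{false} otherwise. This depends only on the restriction of $f$ to $\Occ(A)$. Define the shift $f^x$ by $f^x(y,p)=f(yx,p)$, so that $f^x(y,A)=f(yx,A)$ for all $A$. Call $f$ \emph{normal} if $f^l=f^r$, and let $\VV$ be the set of formulas made true by all normal assignments.

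The set $\VV$ is $\CLV$ in the plain case and $\CLV^\sim$ in the faithful case. Indeed, a lericone substitution (respectively, a faithful one) replaces each atom $p$ at $x\in M$ by a formula $\sigma(x,p)$, subject only to $\sigma(yl,p)=\sigma(yr,p)$. Following $\sigma$ by a classical valuation gives a normal assignment, and every normal assignment arises in this way from a $\sigma$ whose values are tautologies and contradictions. So $\VV$ consists of the formulas all of whose images are tautologies, which is how SLF characterize these logics.\footnote{Two conventions deserve mention. First, $c$ is introduced only at the empty sequence, as in SLF's substitutions and tableaux and in \citet{fl26}; the clause for assignments in SLF's preprint introduces it at every $c$-free sequence. Second, SLF require a faithful substitution to agree on all \emph{formulas} at sequences that differ by factors $nn$. Comparing $nn$ with $\varepsilon$ on conditionals shows that it then treats $yl$, $yc$ and $yr$ alike, as here. Requiring agreement on atoms alone would exclude $\neg\neg(p\to p)$, a theorem of $\logic{B}$. Neither convention affects which conditionals are valid.}

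Write $A\vDash B$ if every assignment, normal or not, that makes $A$ true makes $B$ true. The first part of the next lemma is a form of SLF's polarity argument.

\begin{lemma}\label{lem:assign}\mbox{}
\begin{enumerate}[(i)]
\item Some assignment $f_1$ makes every formula true, and some assignment $f_0$ makes every formula false.
\item For all assignments $g,h$ there is $f$ with $f^l=g$ and $f^r=h$. Every assignment is $f^n$ for some $f$.
\item $A\to B\in\VV$ iff $A\vDash B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f_1(x,p)=1$ iff $x$ is positive, and $f_0(x,p)=1$ iff $x$ is negative. By induction the same equivalences hold with any formula in place of $p$. This gives (i). For (ii), right multiplication by any one letter is injective on $M$, and $Ml\cap Mr=\emptyset$. For (iii), a normal $f$ makes $A\to B$ true iff $f^l(\varepsilon,A)\le f^l(\varepsilon,B)$, and by (ii) $f^l$ can be any assignment.
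\end{proof}

\subsection{$\CLV$ is $\BM$ Plus One Axiom}

Consider the splitting scheme
\begin{equation}
(A\land C\to B\lor D)\to((A\to B)\lor(C\to D)).\tag{S}
\end{equation}
Let $\HH$ be $\BM+\mathrm{S}$ in the plain case and $\logic{B}+\mathrm{S}$ in the faithful case. Between formulas, $\le$ now means $\le_{\HH}$.

\begin{lemma}\label{lem:sound}
$\VV$ includes $\HH$ and is closed under R1--R4.
\end{lemma}
\begin{proof}
Use Lemma~\ref{lem:assign}(iii). Axioms A1--A8 follow directly from the clauses, as do A9 and A10 when $nn=\varepsilon$. If $f$ makes the consequent of S false, then $f(l,A)=f(l,C)=1$ and $f(r,B)=f(r,D)=0$, so it makes the antecedent false. Closure under R1 and R2 is immediate. By shifting, $A\vDash B$ implies $f(x,A)\le f(x,B)$ for all $f$ and $x$. This gives R3 and R4.
\end{proof}

The division into subsets in the next proof is like the one used for function types in semantic subtyping \citep{fcb}.

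\begin{lemma}\label{lem:arrows}
Let $I,J$ be finite and nonempty, and suppose
\[
\bigwedge_{i\in I}(C_i\to D_i)\vDash\bigvee_{j\in J}(E_j\to F_j).
\]
If $\vDash$ implies $\le$ for formulas built by $\land$ and $\lor$ from the $C_i,D_i,E_j,F_j$, then the displayed relation holds with $\le$ in place of $\vDash$.
\end{lemma}
\begin{proof}
Let $G$ be the left side, $E=\bigwedge_jE_j$ and $F=\bigvee_jF_j$. Call $U\subseteq I$ a \emph{cover} if $U\neq\emptyset$ and $E\vDash\bigvee_{i\in U}C_i$. We claim:
\begin{equation}\label{eq:cover}
\text{if $U$ is not a cover, then $U\neq I$ and }\bigwedge_{i\in I\setminus U}D_i\vDash F.
\end{equation}
As $U$ is not a cover, some $g$ makes $E$ true and each $C_i$ with $i\in U$ false; take $f_1$ if $U=\emptyset$. If the conclusion failed, some $h$ would make $F$ false and each $D_i$ with $i\notin U$ true; take $f_0$ if $U=I$. An $f$ with $f^l=g$ and $f^r=h$ would then make $G$ true and every $E_j\to F_j$ false. This proves \eqref{eq:cover}. In particular, $I$ is a cover.

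For each cover $U$, monotonicity, A6 and $E\le\bigvee_{i\in U}C_i$ give
\[
G\le\Bigl(\bigvee_{i\in U}C_i\to\bigvee_{i\in U}D_i\Bigr)\le\Bigl(E\to\bigvee_{i\in U}D_i\Bigr).
\]
By A5, $G\le(E\to D)$, where $D$ is the conjunction of $\bigvee_{i\in U}D_i$ over all covers $U$. By distribution, $D$ is equivalent to a disjunction of formulas $\bigwedge_{i\in K}D_i$ in which $K$ meets every cover. For such $K$, the set $I\setminus K$ is not a cover, so $\bigwedge_{i\in K}D_i\le F$ by \eqref{eq:cover}. Hence $D\le F$ and $G\le(E\to F)$. Repeated use of S gives $(E\to F)\le\bigvee_j(E_j\to F_j)$.
\end{proof}

We sort certain \emph{basic} formulas into \emph{kinds}. In the plain case the kinds are atoms, negations and conditionals. Their atoms have positions in $\{\varepsilon\}$, $Mn$ and $Ml\cup Mr$ respectively. In the faithful case the kinds are atoms, negated atoms, conditionals and negated conditionals, with positions in $\{\varepsilon\}$, $\{n\}$, $Ml\cup Mr$ and $Mln\cup Mrn$. In each case these sets of positions are pairwise disjoint.

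The \emph{degree} of a formula is its nesting depth of $\neg$ and $\to$ in the plain case, and of $\to$ alone in the faithful case. Every formula is $\HH$-equivalent to a disjunction of conjunctions, and also to a conjunction of disjunctions, of basic formulas of no greater degree. This uses distribution and, in the faithful case, the De Morgan and double negation laws.

\begin{lemma}\label{lem:complete}
If $A\vDash B$, then $A\le B$.
\end{lemma}
\begin{proof}
We use induction on the larger of the two degrees. By the normal forms and Lemma~\ref{lem:sound}, we may assume $A=\bigwedge\Gamma$ and $B=\bigvee\Delta$ for finite nonempty sets $\Gamma,\Delta$ of basic formulas. Let $\Gamma_\kappa,\Delta_\kappa$ be their parts of kind $\kappa$.

Suppose that for each $\kappa$ some assignment made all of $\Gamma_\kappa$ true and all of $\Delta_\kappa$ false. Different kinds use disjoint positions, so these could be combined into one assignment refuting $A\vDash B$. Hence for some $\kappa$ there is no such assignment. By Lemma~\ref{lem:assign}(i), both $\Gamma_\kappa$ and $\Delta_\kappa$ are nonempty. So $\bigwedge\Gamma_\kappa\vDash\bigvee\Delta_\kappa$, and it suffices to prove this with $\le$.

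For atoms, and for negated atoms in the faithful case, the two sets must have a common member. For conditionals, Lemma~\ref{lem:arrows} applies by the induction hypothesis. In the remaining cases we have $\bigwedge_i\neg C_i\vDash\bigvee_j\neg D_j$, so $\bigwedge_jD_j\vDash\bigvee_iC_i$ by Lemma~\ref{lem:assign}(ii). Then $\bigwedge_jD_j\le\bigvee_iC_i$, by the induction hypothesis in the plain case and by the case of conditionals just treated in the faithful case. Now apply R3 and the De Morgan laws.
\end{proof}

\begin{theorem}\label{thm:axioms}
$\CLV=\BM+\mathrm{S}$ and $\CLV^\sim=\logic{B}+\mathrm{S}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:sound} and conjunctive normal form, it remains to show that $\bigvee\Delta\in\VV$ implies $\bigvee\Delta\in\HH$ when $\Delta$ consists of basic formulas. Let $E_j\to F_j$, for $j\in J$, be the conditionals in $\Delta$.

Given any assignment $g$, let $f$ satisfy $f^l=f^r=g$ and agree with $f_0$ outside $Ml\cup Mr$. Then $f$ is normal and makes the other members of $\Delta$ false, so it makes some $E_j\to F_j$ true. Thus $J\neq\emptyset$, and $g$ makes some $E_j$ false or some $F_j$ true. As $g$ was arbitrary, $\bigwedge_jE_j\vDash\bigvee_jF_j$. By Lemma~\ref{lem:complete}, $\bigwedge_jE_j\to\bigvee_jF_j\in\HH$. Then S, the lattice laws and R2 give $\bigvee\Delta\in\HH$.
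\end{proof}

\subsection{$\CLV$ Has Pattern Sharing}

The conditional in Example~\ref{ex:cross} is in $\CLV$, since an assignment that makes its consequent false makes $p\to q$ false. So $\CLV$ lacks thread sharing. We now determine what survives.

\begin{mdef}
Formulas $A$ and $B$ \emph{share a pattern} if $\Occ(s)\subseteq\Occ(A)\cap\Occ(B)$ for some pure $s$. A set of formulas has \emph{pattern sharing} if this holds for each of its members $A\to B$.
\end{mdef}

This is strictly stronger than lericone sharing, as the tautology $(p\to q)\to(p\to(q'\to q'))$ shows. It implies, for example, that some atom is shared at a position containing no $r$, and some atom at a position containing no $l$: take the leftmost and rightmost atoms of $s$.

\begin{mdef}
A \emph{structure} is a set $W$ of worlds with maps $w\mapsto lw,rw,nw$ from $W$ to itself, values $v(w,p)\in\{0,1\}$, and one of five \emph{types} for each world. In the faithful case we require $nnw=w$. We extend $v$ by minima and maxima for $\land$ and $\lor$, by $v(w,\neg A)=1-v(nw,A)$, and by
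\[
v(w,A\to B)=\begin{cases}
\max(1-v(lw,A),\,v(rw,B))&\text{if $w$ has type \emph{both}},\\
1-v(lw,A)&\text{if $w$ has type \emph{left}},\\
v(rw,B)&\text{if $w$ has type \emph{right}},\\
1&\text{if $w$ has type \emph{true}},\\
0&\text{if $w$ has type \emph{false}}.
\end{cases}
\]
A world $w$ is \emph{normal} if it has type \emph{both} and $lw=rw$. A structure is \emph{full} if every world is $lw$ for some normal $w$. Its \emph{logic} is the set of formulas all of whose uniform substitution instances have value $1$ at all normal worlds. A \emph{selector} is a structure on $M$ whose maps are left multiplication and whose worlds all have type \emph{left} or \emph{right}.
\end{mdef}

\begin{lemma}\label{lem:full}
In a full structure, $A\to B$ has value $1$ at all normal worlds iff $v(w,A)\le v(w,B)$ for all worlds $w$. The logic of a full structure is regular and includes $\VV$.
\end{lemma}
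\begin{proof}
The first claim is immediate from fullness. We use it to check the axioms and rules of $\HH$, which suffices by Theorem~\ref{thm:axioms}. The only axioms that depend on the type of $w$ are A5, A6 and S. For type \emph{both} they are checked as in Lemma~\ref{lem:sound}. For type \emph{left}, antecedent and consequent have the same value, namely $1-v(lw,A)$ in A5, $1-v(lw,A\lor B)$ in A6, and $1-v(lw,A\land C)$ in S. For type \emph{right} the common values are $v(rw,B\land C)$, $v(rw,C)$ and $v(rw,B\lor D)$. For the other two types both sides have the same constant value.

R1 is clear, and R2 follows from the first claim. R3 and R4 hold because, for every type, the clauses reverse order in the argument of $\neg$ and the left argument of $\to$, and preserve it in the right argument. Finally, a substitution instance of an application of a rule is again an application of that rule.
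\end{proof}

\begin{lemma}\label{lem:selector}
If $A$ and $B$ share no pattern, then $v(\varepsilon,A)=1$ and $v(\varepsilon,B)=0$ in some selector.
\end{lemma}
\begin{proof}
Say that $s$ \emph{fills} $x\in M$ if $(yx,p)\in\Occ(A)\cap\Occ(B)$ for all $(y,p)\in\Occ(s)$. Call $x$ \emph{open} if no pure formula fills it. By hypothesis $\varepsilon$ is open. If $x$ is open, then:
\begin{enumerate}[(a)]
\item no $(x,p)$ is in $\Occ(A)\cap\Occ(B)$, since $p$ would fill $x$;
\item $nx$ is open, since if $s$ fills $nx$ then $\neg s$ fills $x$;
\item $lx$ or $rx$ is open, since if $s$ fills $lx$ and $t$ fills $rx$ then $s\to t$ fills $x$.
\end{enumerate}
Give $x$ type \emph{left} if $lx$ is open, and type \emph{right} otherwise. Let $e(x)$ be $1$ for positive $x$ and $0$ for negative $x$. Put $v(x,p)=e(x)$ if $(x,p)\in\Occ(A)$, and $v(x,p)=1-e(x)$ otherwise.

We claim that for open $x$, $v(x,C)=e(x)$ if $C$ occurs at $x$ in $A$, and $v(x,C)=1-e(x)$ if $C$ occurs at $x$ in $B$. The proof is by induction on $C$. Atoms are covered by (a), and $\land$ and $\lor$ are immediate. For negations use (b) and $e(nx)=1-e(x)$. For conditionals, the one position consulted by the clause at $x$ is open by (c), and $e(lx)=1-e(x)$ while $e(rx)=e(x)$. Taking $x=\varepsilon$ proves the lemma.
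\end{proof}

We now place all selectors inside one full structure. The construction has a parameter $I\subseteq\mathbb{N}=\{0,1,\dots\}$, which will be used in the next subsection. Begin with the disjoint union of all selectors. For each $k\in\mathbb{N}$ add two worlds $a_k,b_k$, exchanged by $n$, as follows.
\begin{itemize}
\item $a_k$ has type \emph{right}, and $la_k=ra_k=a_{k+1}$.
\item $b_k$ has type \emph{true} if $k\in I$ and type \emph{false} otherwise, and $lb_k=rb_k=b_k$.
\end{itemize}
Next, for each world $w$ add two new worlds $w^\circ,w^\bullet$, exchanged by $n$, as follows.
\begin{itemize}
\item $w^\circ$ has type \emph{both}, and $l(w^\circ)=r(w^\circ)=w$.
\item $w^\bullet$ has type \emph{right}, and $l(w^\bullet)=r(w^\bullet)=a_0$.
\end{itemize}
Repeat this last step for the newly added worlds, and so on through $\omega$ stages. Atoms get value $0$ outside the selectors. The result is a full structure $W_I$ whose worlds of type \emph{both} are exactly the $w^\circ$. Let $\logic{L}_I$ be the intersection of its logic with $\CL$.

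\begin{lemma}\label{lem:LI}
$\logic{L}_I$ is a regular logic with pattern sharing, and $\VV\subseteq\logic{L}_I\subseteq\CL$.
\end{lemma}
\begin{proof}
Regularity and the inclusions follow from Lemma~\ref{lem:full}, since $\CL$ is regular and includes $\VV$. If $A\to B\in\logic{L}_I$, then $v(w,A)\le v(w,B)$ throughout $W_I$. Each selector is closed under the three maps, so its worlds have the same values in $W_I$ as in the selector alone. By Lemma~\ref{lem:selector}, $A$ and $B$ share a pattern.
\end{proof}

\begin{theorem}\label{thm:patterns}
$\CLV$ has pattern sharing, and $\CLV^\sim$ has its faithful version. Conversely, in either case, if $A$ and $B$ share a pattern, then there is $A'\to B'\in\BM$ with $\Occ(A')=\Occ(A)$ and $\Occ(B')=\Occ(B)$.
\end{theorem}
\begin{proof}
The first claim follows from Lemma~\ref{lem:LI}. For the second, let $\Occ(s)\subseteq\Occ(A)\cap\Occ(B)$ and take $A'=A\land s$ and $B'=B\lor s$.
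\end{proof}

So for every logic between $\BM$ and $\CLV$, pattern sharing describes exactly which pairs $(\Occ(A),\Occ(B))$ come from theorems. The same holds between $\logic{B}$ and $\CLV^\sim$ with $\Occ^\sim$.

\subsection{There is No Strongest Lericone-Relevant Logic}

\begin{lemma}\label{lem:clash}
If $I\neq I'$, then every set of formulas that includes $\logic{L}_I\cup\logic{L}_{I'}$ and is closed under R1 and R2 contains $p\to(q\to q)$.
\end{lemma}
\begin{proof}
Put $G_0=\neg(p\to p)$, $G_{k+1}=p\to G_k$, and
\[
Z_k=\neg G_{k+1},\qquad E=(p\to p)\land((q\to q)\to(q\to q)),\qquad F=p\to(q\to q).
\]
The following two observations about $W_I$ do not depend on the values of $p$ and $q$, and so they hold under every uniform substitution. First,
\[
v(w^\circ,Z_k)=1-v(w^\bullet,G_{k+1})=1-v(a_0,G_k)=1-v(a_k,G_0)=v(b_k,p\to p),
\]
which is $1$ iff $k\in I$. Second, $v(w,E)\le v(w,F)$ whenever $w$ does not have type \emph{both}. For at type \emph{left}, $F$ has the value of the first conjunct of $E$; at type \emph{right}, it has the value of the second; and at the other two types all conditionals have the same value.

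Now consider
\[
\alpha_k=E\to(F\lor Z_k),\qquad\beta_k=(E\land(F\lor Z_k))\to F.
\]
Both are tautologies, because $F$ is. By the second observation, in any instance of either formula the antecedent has no greater value than the consequent at worlds not of type \emph{both}. By the first, the same holds at the worlds $w^\circ$ for $\alpha_k$ if $k\in I$, and for $\beta_k$ if $k\notin I$. By Lemma~\ref{lem:full}, $\alpha_k\in\logic{L}_I$ for $k\in I$, and $\beta_k\in\logic{L}_I$ for $k\notin I$.

Choose $k$ belonging to just one of $I,I'$. The given set contains $\alpha_k$, $\beta_k$ and the $\BM$-theorem $E$. By R2, R1 and R2 it contains $F\lor Z_k$, then $E\land(F\lor Z_k)$, and then $F$.
\end{proof}

\begin{theorem}\label{thm:continuum}
There are exactly $2^{\aleph_0}$ maximal lericone-relevant sublogics of $\CL$, and $2^{\aleph_0}$ of them include $\CLV$. The same holds for faithful lericone sharing and $\CLV^\sim$. Both statements remain true if lericone sharing is replaced by any condition on conditionals that follows from the corresponding form of pattern sharing and implies ordinary variable sharing. They also remain true if only regular logics are considered.
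\end{theorem}
\begin{proof}
Each of these classes of logics is closed under unions of nonempty chains, and by Lemma~\ref{lem:LI} it contains every $\logic{L}_I$ of the appropriate case. By Zorn's lemma each $\logic{L}_I$ extends to a maximal member. By Lemma~\ref{lem:clash}, different sets $I$ give different maximal members. There cannot be more than $2^{\aleph_0}$, as the language is countable.
\end{proof}

In particular, although $\CLV$ is the largest sublogic of $\CL$ closed under lericone substitutions, it is not even maximal among those with lericone sharing.

\section{Signed Depth}\label{sec:signed}

We return to the plain case and consider coarser ways of tracking positions. Let $\approx$ be any equivalence relation on $\LRN$. A substitution $\sigma$ \emph{respects} $\approx$ if $\sigma(x,p)=\sigma(y,p)$ whenever $x\approx y$, and similarly for assignments. Such a $\sigma$ acts on $A\to B$ by replacing each $p$ at position $x$ in $A$ or in $B$ with $\sigma(x,p)$. As with lericones, the two sides of the main arrow are treated alike; otherwise $p\to p$ would be lost.

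Call $A\to B$ \emph{$\approx$-valid} if all its images under these substitutions are tautologies. By the argument that opened Section~\ref{sec:clv}, this holds iff every assignment that respects $\approx$ and makes $A$ true makes $B$ true.

\begin{lemma}\label{lem:tracking}
The following are equivalent.
\begin{enumerate}[(i)]
\item The two sides of every $\approx$-valid conditional share an atom.
\item They always share an atom at $\approx$-equivalent positions.
\item There are assignments $g_1,g_0$ respecting $\approx$ that make every formula true and every formula false, respectively.
\end{enumerate}
These conditions hold whenever $\approx$ relates no positive position to a negative one.
\end{lemma}
\begin{proof}
Assume (iii), and suppose $A$ and $B$ share no atom at equivalent positions. Put $f(x,p)=g_1(x,p)$ if $(y,p)\in\Occ(A)$ for some $y\approx x$, and $f(x,p)=g_0(x,p)$ otherwise. Then $f$ respects $\approx$, agrees with $g_1$ on $\Occ(A)$, and agrees with $g_0$ on $\Occ(B)$. So $A\to B$ is not $\approx$-valid. This proves (ii), which implies (i).

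Assume (i). Every formula $A$ is made true by some assignment respecting $\approx$, since otherwise $A\to q$ would be $\approx$-valid for a fresh $q$. Apply this to finite conjunctions. Compactness of $\{0,1\}^{(\LRN/{\approx})\times\At}$ then gives $g_1$. The dual argument, with $q\to A$ and disjunctions, gives $g_0$.

For the last claim, take the assignments $f_1,f_0$ constructed in Lemma~\ref{lem:assign}.
\end{proof}

For \emph{signed depth}, let $x\approx y$ iff $x$ and $y$ have the same polarity and the same number of letters other than $n$. Here $x\approx y$ implies $zx\approx zy$, so the substitutions respecting $\approx$ are closed under composition. Hence the conditionals in the largest subset of $\CL$ closed under them are exactly the $\approx$-valid ones.

\begin{theorem}\label{thm:signed}
The largest subset of $\CL$ closed under signed depth substitutions has variable sharing, with an atom shared at the same depth and sign. However, no superset of it that is closed under R2 has variable sharing.
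\end{theorem}
\begin{proof}
The first claim follows from Lemma~\ref{lem:tracking}. For the second, consider
\[
(p\to p)\to(q\to(p\lor\neg p)).
\]
If $f$ makes the consequent false, then $f(r,p)=0$ and $f(nr,p)=1$. Since $l\approx nr$, an $f$ respecting $\approx$ also has $f(l,p)=1$, and so makes the antecedent false. Thus the formula is $\approx$-valid. So is $p\to p$, and R2 yields $q\to(p\lor\neg p)$.
\end{proof}

Signed depth is therefore enough for variable sharing, but the resulting fragment, unlike $\CLV$, is contained in no relevant logic.

\section{Conclusion}\label{sec:conclusion}

For $\BM$ and $\logic{B}$, the hierarchy of sharing properties that treat $\land$ and $\lor$ alike ends with thread sharing. For these logics and for $\CLV$ and $\CLV^\sim$, the hierarchy of properties stated through atoms and their positions ends with pattern sharing. One axiom scheme separates the first pair of logics from the second, and above the second there is a continuum of maximal logics with the same sharing property.

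We leave three questions open. Theorem~\ref{thm:continuum} uses Zorn's lemma, and we do not know whether any maximal lericone-relevant sublogic of $\CL$ is decidable or finitely axiomatizable. We do not know whether there is a largest regular sublogic of $\CL$ with thread sharing. Finally, it would be of interest to find a counterpart of Theorem~\ref{thm:optimal} for logics with contraction, where several threads must be used together.

\end{document}
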